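\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Solvability of the Camassa-Holm equation]{Existence and non-existence for the Camassa-Holm and related equations in the critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A01, 35G25, 35Q53}
\keywords{Camassa-Holm equation, $b$-family, critical space, non-existence, one-sided Lipschitz condition}

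\begin{abstract}
Let $1\le p<\infty$ and $1\le r\le\infty$. We prove that the Camassa-Holm equation, on the line or the torus, has a local solution in the critical space $B^{1+1/p}_{p,r}$, in particular in $H^{3/2}$, if and only if the initial slope is bounded from below. The solution is unique, and for $r<\infty$ it depends continuously on data with a common lower bound for the slope. In every critical Besov space where norm inflation occurs, including $B^1_{\infty,1}$, a generic datum has no local solution. The criterion extends to the $b$-family with $b\ne1$, while the equation with $b=1$ is well-posed in $H^{3/2}$. Generic non-existence also holds for the Novikov equation, including the periodic case.
\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the initial data for which the Camassa-Holm equation can be solved in the critical Sobolev space $H^{3/2}$, and more generally in the Besov spaces $B^{1+1/p}_{p,r}$ with $p<\infty$. The line and the torus are treated together. The arguments also cover the Degasperis-Procesi equation, the $b$-family and, in part, the Novikov equation.

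Let $\K=\R$ or $\K=\T=\R/2\pi\Z$. The Cauchy problem for the Camassa-Holm (CH) equation is
\begin{equation}\label{CH}
u_t-u_{txx}+3uu_x=2u_xu_{xx}+uu_{xxx},\quad t>0,\ x\in\K,\qquad u(0)=u_0 .
\end{equation}
This integrable model for shallow water waves goes back to \cite{FF,CH}. It is the case $b=2$ of the $b$-family, which we always use in the nonlocal form
\begin{equation}\label{bf}
u_t+uu_x+\Pi_x=0,\qquad \Pi=G*\Big(\frac b2u^2+\frac{3-b}2u_x^2\Big),\qquad G(x)=\frac12e^{-|x|}.
\end{equation}
The case $b=3$ is the Degasperis-Procesi equation.

We recall the results closest to ours. CH is locally well-posed in $H^s$ for $s>3/2$ \cite{LO,D1}, and in $B^{1+1/p}_{p,1}$ for $p<\infty$ \cite{D2,YYG,SY}. Lipschitz data were treated in \cite{DKT,LPS}. Byers \cite{By} proved ill-posedness below $H^{3/2}$. Guo, Liu, Molinet and Yin \cite{GLMY} proved norm inflation in $B^{1+1/p}_{p,r}$ for $1\le p\le\infty$ and $1<r\le\infty$: there are arbitrarily small smooth data whose solutions blow up in arbitrarily short time. Their result includes the $b$-family with $1<b\le3$ and the Novikov equation on the line. Norm inflation has since been established in $B^1_{\infty,1}$ \cite{GYY,LYZ}, in critical Triebel-Lizorkin spaces \cite{ZY,SY}, for all $b\neq1$ in $B^{3/2}_{2,r}(\R)$, $r>1$ \cite{GY}, and for other models \cite{GHH,Ge}.

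Norm inflation concerns a sequence of smooth solutions. It does not decide whether a given critical datum has a solution. For the Euler equations, non-existence in critical spaces was proved by Bourgain and Li \cite{BL}. For the Hunter-Saxton equation, Guelmame and Houamed \cite{GH} recently constructed a datum whose dissipative solution is unbounded in $\dot H^{3/2}$ on every interval $(0,T)$. For CH we decide the question for every datum, and among all weak solutions.

By a \emph{solution} on $[0,T]$ we mean a bounded continuous real function $u$ on $[0,T]\times\K$, with $u(0)=u_0$ and $\sup_{t,y}\int_y^{y+1}u_x^2\,dx<\infty$, which satisfies \eqref{bf} in distributions. No energy or entropy condition is imposed.

\begin{thm}\label{thm1}
Let $1\le p<\infty$, $1\le r\le\infty$ and $\B=B^{1+1/p}_{p,r}(\K)$. For $u_0\in\B$ the following are equivalent:
\begin{enumerate}
\item for some $T>0$, \eqref{CH} has a solution in $L^\infty(0,T;\B)$;
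\item for some $T>0$, \eqref{CH} has a solution with $u_x\in L^3_\loc([0,T]\times\K)$;
\item $u_0'$ is essentially bounded from below.
\end{enumerate}
Solutions in $L^\infty(0,T;\B)$ are unique. For each $R>0$ there are $T,C>0$ such that every datum in
\[
D_R=\{u_0\in\B:\ \norm{u_0}_\B\le R,\ u_0'\ge-R\}
\]
has a solution on $[0,T]$ with $\norm{u(t)}_\B\le C$ and $-C\le u_x\le C/t$. If $r<\infty$, the map $u_0\mapsto u$ is continuous from $D_R$ to $C([0,T];\B)$.
\end{thm}

\begin{thm}\label{thm2}
Let $1\le p,r\le\infty$, with $r>1$ or $p=\infty$, and let $\B=B^{1+1/p}_{p,r}(\K)$. The set of $u_0\in\B$ for which \eqref{CH} has a solution in $L^\infty(0,T;\B)$ for some $T>0$ is meagre in $\B$.
\end{thm}

Thus in each critical Besov space, either CH is well-posed or a generic datum has no local solution. For the $b$-family we obtain the following.

\begin{thm}\label{thm3}
{\rm(i)} Let $b\ne1$. Theorem \ref{thm1} holds for \eqref{bf}, with condition {\rm(2)} omitted and with $u_0'$, $u_x$ replaced by $(b-1)u_0'$, $(b-1)u_x$. Theorem \ref{thm2} holds for \eqref{bf} when $r>1$.

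{\rm(ii)} Let $b=1$. Then \eqref{bf} is locally well-posed in $H^{3/2}(\K)$. That is, for each $R>0$ there is $T>0$ such that every datum with $\norm{u_0}_{H^{3/2}}<R$ has a unique solution in $C([0,T];H^{3/2})$, and this solution depends continuously on $u_0$.
\end{thm}

\begin{rem}
(1) Let $u_0$ be compactly supported, smooth away from $0$, and equal to $-x\log\log(1/|x|)$ near $0$. Then $u_0\in B^{1+1/p}_{p,r}$ for all $r>1$. For $p<\infty$ it has no solution in this space, whereas the non-Lipschitz datum $-u_0$ has one.

(2) The exponent $3$ in Theorem \ref{thm1} cannot be lowered: every $u_0\in H^1(\R)$ has a global solution with $u_x\in L^s_\loc$ for all $s<3$ \cite{XZ}.

(3) The restriction $p<\infty$ cannot be removed. We show that a generic datum in $B^1_{\infty,1}$, although Lipschitz, has no solution even in $L^\infty(0,T;B^1_{\infty,2})$. We do not characterize the solvable data when $p=\infty$. For $p=\infty$ and $r>2$, Theorem \ref{thm2} holds for the simple reason that generic data do not have locally finite energy.

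(4) The proof of Theorem \ref{thm2} also gives generic non-existence in $F^{1+1/p}_{p,q}(\K)$ for $1<p<\infty$, $1\le q\le\infty$. For the Novikov equation see Remark \ref{remN}.
\end{rem}

The necessity of the slope condition comes from the Riccati equation for $u_x$, as does the blow-up in \cite{GLMY}. The main work is sufficiency, because $\norm{u_x}_{L^\infty}$ need not be integrable in time and the flow need not be bi-Lipschitz. We split $u_x$ according to the size of the Jacobian of the flow. On each piece the flow shifts frequencies by a fixed number of dyadic scales, and the Riccati equation damps oscillations enough for the pieces to be summed.

\section{Preliminaries}

\subsection{Notations}
Functions on $\T$ are viewed as periodic functions on $\R$, and convolutions are taken over $\R$. We write $\norm{\cdot}_p$ for the norm of $L^p(\K)$, and $\Delta_hf=f(\cdot+h)-f$. We fix an even $\rho\in C_c^\infty(-1,1)$ with $\rho\ge0$ and $\int\rho=1$, and set $\rho_\e=\e^{-1}\rho(\cdot/\e)$.

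Let $P_k$, $k\ge0$, be the inhomogeneous Littlewood-Paley operators, so that $\norm f_{B^s_{p,r}}=\big\|2^{ks}\norm{P_kf}_p\big\|_{\ell^r}$. We use Bernstein's inequalities, the Fatou property, and the description of Besov spaces by differences; see \cite{BCD,Tr}.

For a solution of \eqref{bf} we put
\[
\kappa=\frac{b-1}2,\qquad v=u_x,\qquad v_0=u_0',\qquad g=\frac b2u^2-\Pi .
\]
The functions $g$ and $\Pi_x$ are bounded. Since $\Pi_{xx}=-g-(1-\kappa)v^2$, we have
\begin{equation}\label{v}
v_t+uv_x=-\kappa v^2+g,
\end{equation}
where $uv_x$ means $(uv)_x-u_xv$.

We call a continuous function $a$ on $[0,T]\times\R$ \emph{$K$-tame} if
\begin{equation}\label{tame}
|a|\le K,\qquad \int_y^{y+1}e^{|a_x(t,x)|/K}\,dx\le K\quad\text{for all }t,y,
\end{equation}
and \emph{tame} if this holds for some $K$.

\subsection{Useful lemmas}
We start with the classical theory of smooth solutions; see \cite{EY,ES} and \cite[Section 2]{GLMY}.

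\begin{lem}\label{smooth}
Let $b\in\R$ and $u_0\in H^\infty(\K)$. Then \eqref{bf} has a unique maximal solution $u\in C^1([0,T^*);H^\infty)$. If $T^*<\infty$, then $\norm{u(t)}_{W^{1,\infty}}$ is unbounded on $[0,T^*)$.
\end{lem}

\begin{lem}\label{emb}
For $p\le s<\infty$ we have $\norm{f'}_s\le Cs\norm f_{B^{1+1/p}_{p,\infty}}$. If $p<\infty$ or $r\le2$, every solution in $L^\infty(0,T;B^{1+1/p}_{p,r})$ is $K$-tame, with $K$ controlled by its norm.
\end{lem}

\begin{proof}
Bernstein's inequality gives $\norm{P_kf'}_s\le C2^{-k/s}\norm f_{B^{1+1/p}_{p,\infty}}$ with $C$ independent of $s$, and we sum in $k$. For $p<\infty$, \eqref{tame} follows by expanding the exponential. For $p=\infty$ it follows from the embedding $B^0_{\infty,2}\subset \mathrm{bmo}$ and the John-Nirenberg inequality. The bounds hold at every time by the continuity of $u$ and the Fatou property.
\end{proof}

\begin{lem}\label{ric}
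Let $y$ be absolutely continuous on $[0,T]$ with $y'\le-y^2+A^2$, where $A\ge0$. Then $y(t)\ge-A-\frac1{T-t}$ for $t<T$, and $y(t)\le A+\frac1t$ for $t>0$.
\end{lem}

\begin{proof}
The function $z=-y-A$ satisfies $z'\ge z^2$ where it is positive. So if $z(t)>0$, it stays positive and $1/z(t)\ge T-t$. The second bound is the first one applied to $-y(T-\cdot)$.
\end{proof}

The next lemma justifies the method of characteristics for tame fields. Results of this kind are known, see \cite{ANS}. We include a proof, which combines an argument of Cruzeiro \cite{Cr} with the commutator lemma of DiPerna and Lions \cite{DL}. We write $f\circ X$ for $f(t,X(t,\xi))$.

\begin{lem}\label{flow}
Let $a$ be $K$-tame and $T\le1/(4K)$. The problem $X_t=a(t,X)$, $X(0,\xi)=\xi$, has a unique solution. Each $X(t,\cdot)$ is an increasing, locally absolutely continuous homeomorphism of $\R$, preimages of null sets are null, and
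\[
X_\xi=\exp\int_0^ta_x\circ X\,d\tau .
\]
Suppose that $f\in L^\infty_tL^4_\loc$ is weakly continuous in time and $f_t+af_x=h\in L^\infty_tL^2_\loc$. Then for each $t$ we have $f\circ X=f(0)+\int_0^th\circ X\,d\tau$ for almost every $\xi$.
\end{lem}

\begin{proof}
By Jensen's inequality, $|a(t,x)-a(t,y)|\le K|x-y|\log(K/|x-y|)$ for $|x-y|\le1$. Osgood's lemma gives a unique flow of homeomorphisms, which is the uniform limit of the flows $X^\e$ of the $K$-tame fields $a^\e=\rho_\e*a$.

Let $I$ be a bounded interval and $I'$ its $1$-neighbourhood, so that $X^\e(t,I)\subset I'$. Put $J^\e=X^\e_\xi$ and $A_\e=\sup_t\int_I(J^\e)^{-1}d\xi<\infty$. By Cauchy-Schwarz,
\begin{equation}\label{push}
\int_I|\varphi\circ X^\e|\,d\xi\le A_\e^{1/2}\norm\varphi_{L^2(I')} .
\end{equation}
By Jensen's inequality in time, both $(J^\e)^{-1}$ and $(J^\e)^2$ are at most $\frac1t\int_0^te^{2T|a^\e_x|}\circ X^\e\,d\tau$. Since $4T\le1/K$, \eqref{tame} and \eqref{push} give
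\[
A_\e+\sup_t\int_I(J^\e)^2d\xi\le C_{I,K}A_\e^{1/2}.
\]
Hence both terms on the left are bounded uniformly in $\e$.

Estimate \eqref{push} now passes to $X$, first for continuous $\varphi$ and then for all $\varphi\in L^2_\loc$. By approximation with continuous functions, $\varphi^\e\to\varphi$ in $L^2_\loc$ implies $\varphi^\e\circ X^\e\to\varphi\circ X$ in $L^1_\loc$ at each time. Thus $\log J^\e\to\int_0^ta_x\circ X\,d\tau$ in $L^1_\loc$. Since $J^\e$ is bounded in $L^2_\loc$, it converges in $L^1_\loc$ to the exponential of this limit. This proves the assertions on $X$.

Finally, $f^\e=\rho_\e*f$ satisfies $f^\e_t+a^\e f^\e_x=\rho_\e*h+r^\e$, where
\[
r^\e(x)=\int\rho_\e'(x-y)\big(a^\e(x)-a(y)\big)f(y)\,dy+\rho_\e*(a_xf)(x).
\]
Locally, the $L^2$ norm of $r^\e$ is bounded by a constant times the product of the $L^4$ norms of $a_x$ and $f$. Also $r^\e\to0$ when $a$ and $f$ are smooth. By density and dominated convergence, $r^\e\to0$ in $L^1_tL^2_\loc$. We integrate along $X^\e$ and let $\e\to0$.
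\end{proof}

\section{Proof of Theorem \ref{thm1}}

We work with \eqref{bf}, so as to prove the corresponding part of Theorem \ref{thm3} at the same time. For CH, $\kappa=1/2$.

\subsection{Necessity and uniqueness}
Let $u$ be a $K$-tame solution with $T\le1/(4K)$, or a smooth solution, and let $X$ be its flow. Set
\[
J=X_\xi,\quad U=u\circ X,\quad V=v\circ X,\quad Q=\Pi_x\circ X,\quad \Gamma=g\circ X .
\]
By Lemma \ref{flow} and Fubini's theorem, we may choose $V$ and $J$ absolutely continuous in time for almost every $\xi$, and then
\begin{equation}\label{lag}
X_t=U,\qquad U_t=-Q,\qquad V_t=-\kappa V^2+\Gamma,\qquad J_t=VJ .
\end{equation}
The Riccati equation is linearized by $w=J^\kappa$ (compare \cite{Le} for the Hunter-Saxton equation):
\begin{equation}\label{w}
w_t=\kappa Vw,\qquad w_{tt}=\kappa\Gamma w,\qquad w(0)=1,\quad w_t(0)=\kappa v_0 .
\end{equation}

\begin{lem}\label{uniq}
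Let $b\in\R$. If $u$ is a $K$-tame solution on $[0,T]$, then $\kappa u_0'\ge-C(K,T,b)$ almost everywhere. Two tame solutions with the same datum coincide.
\end{lem}

\begin{proof}
For the first claim we may assume $T\le1/(4K)$. Since $|\Gamma|\le C(K,b)$, Lemma \ref{ric} applied to $\kappa V$ gives $\kappa V\ge-C$ on $[0,T/2]$ for almost every $\xi$.

For uniqueness we compare Lagrangian variables, as in \cite{DKT,LPS,YYG}. By continuity and restarting, it suffices to show that two tame solutions $u,\tilde u$ agree for a short time. So we may assume \eqref{lag} for both, and $\kappa V,\kappa\tilde V\ge-C$. Define the bounded functions
\[
D(t)=\norm{\Gamma-\tilde\Gamma}_\infty+\norm{Q-\tilde Q}_\infty,\qquad d(t)=\int_0^tD\,d\tau .
\]
From $(V-\tilde V)_t=-\kappa(V+\tilde V)(V-\tilde V)+\Gamma-\tilde\Gamma$ and \eqref{lag} we get
\[
|X-\tilde X|+|U-\tilde U|+|V-\tilde V|+|\tilde J/J-1|\le Cd(t).
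\]
A change of variables gives
\[
(\Pi\circ X)(\xi)=\frac12\int_\R e^{-|X(\xi)-X(\eta)|}\Big(\frac b2U^2+(1-\kappa)V^2\Big)(\eta)\,J(\eta)\,d\eta ,
\]
and $Q$ is the same integral with the extra factor $-\sgn(\xi-\eta)$. The ratio of the exponentials for the two solutions is $1+O(d)$. Therefore $D\le Cd\,\norm{G*(1+v^2)}_\infty\le Cd$. By Gronwall's lemma $d=0$, so $u=\tilde u$.
\end{proof}

For CH, much less than tameness forces the lower bound.

\begin{lem}\label{L3}
Let $b=2$, and let $u$ be a solution with $v\in L^3_\loc([0,T]\times\K)$. Then $u_0'\ge-(2\norm g_{L^\infty})^{1/2}-2/T$.
\end{lem}

\begin{proof}
Let $\lambda(t)=(2\norm g_{L^\infty})^{1/2}+2/(T-t)$ and $z=(-v-\lambda)_+$. Note that $\lambda^2\ge2g+2\lambda'$. We mollify \eqref{v} in $x$. Since $u_x=v\in L^3_\loc$, the commutator tends to $0$ in $L^{3/2}_\loc$, as in the proof of Lemma \ref{flow}. So the chain rule is valid for the quadratic function $z^2$, and on $(0,T)\times\R$
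\[
(z^2)_t+(uz^2)_x=vz^2+z(v^2-2g-2\lambda')=z(\lambda z+\lambda^2-2g-2\lambda')\ge0 .
\]
Let $\phi=\phi_0(|x|-t\norm u_{L^\infty})$, where $\phi_0$ is smooth, nonincreasing, equal to $1$ on $(-\infty,L]$ and to $0$ on $[L+1,\infty)$, with $L>0$. Then $\phi_t+u\phi_x\ge0$, so $\int\phi z^2dx$ is essentially nondecreasing in $t$. On the other hand,
\[
\frac1{T-t}\int\phi z^2dx\le\int\phi|v|^3dx\in L^1(0,T).
\]
Hence $\phi z^2=0$ almost everywhere. As $L$ is arbitrary, $v\ge-\lambda$. This passes to $t=0$ by the continuity of $u$.
\end{proof}

\subsection{A priori estimates}
In this subsection $b\ne1$ and $p<\infty$. We set
\[
\gamma=\frac1\kappa,\quad q=2p(|\gamma|+1),\quad
\sigma=\begin{cases}1,&p>1,\\ 3/2,&p=1,\end{cases}\quad
\delta=\min\Big(\sigma-\frac1p,\frac1{4q}\Big).
\]
Let $u$ be the smooth solution with a datum satisfying
\begin{equation}\label{data}
u_0\in C_c^\infty(\K),\qquad\norm{u_0}_{B^{1+1/p}_{p,\infty}}\le R,\qquad\kappa u_0'\ge-R .
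\end{equation}
All constants, and the time $T\le1$, depend only on $R,p,b$.

\begin{lem}\label{low}
There is $T>0$ such that $u$ exists on $[0,T]$ and
\begin{equation}\label{low1}
\norm u_\infty+\norm g_\infty+\norm{\Pi_x}_\infty\le C,\qquad-C\le\kappa v\le C/t .
\end{equation}
Let $\E=|u|^p+|v|^p+|v|^q$. For every bounded Lipschitz $\phi>0$ on $\K$ with $|\phi'|\le\phi/2$,
\begin{equation}\label{low2}
\int_\K\phi\,\E(t)\,dx\le C\int_\K\phi\,\E(0)\,dx .
\end{equation}
\end{lem}

\begin{proof}
For $s\ge1$, \eqref{v} gives
\begin{equation}\label{vs}
\partial_t|v|^s+\partial_x(u|v|^s)=(\gamma-s)\kappa v|v|^s+sg|v|^{s-1}\sgn v .
\end{equation}
Let $N=\norm u_q+\norm v_q+\norm{(\kappa v)_-}_\infty$, so that $N(0)\le C$ by Lemma \ref{emb}. We have $\norm u_\infty\le CN$. By Young's inequality, $g$ and $\Pi_x$ are bounded by $CN^2$ in $L^q\cap L^\infty$. We estimate the three terms of $N$ using, respectively, \eqref{bf}, \eqref{vs} with $s=q>\gamma$, and \eqref{lag}. This gives $N(t)\le N(0)+C\int_0^tN^2d\tau$, so $N\le C$ on $[0,T]\cap[0,T^*)$ for a suitable $T$. Since also $\kappa V\le\kappa v_0+Ct$, Lemma \ref{smooth} shows that $T^*>T$. Lemma \ref{ric} completes the proof of \eqref{low1}.

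By Jensen's inequality and $2p\le q$, we have $|\Pi|^p+|\Pi_x|^p\le C\,G*\E$. Moreover $|g|^q\le C|g|^p$ and $|v||u|^p+|v|^{p+1}\le C\E$. So \eqref{bf} and \eqref{vs} with $s=p,q$ yield
\[
\E_t+(u\E)_x\le C(\E+G*\E).
\]
As $G*\phi\le2\phi$, Gronwall's lemma gives \eqref{low2} for integrable $\phi$. For general $\phi$ on $\R$, apply this to $\min(\phi,ne^{-|x|/2})$ and let $n\to\infty$.
\end{proof}

After decreasing $T$, \eqref{w} and \eqref{low1} give
\begin{equation}\label{wb}
w\ge\frac12,\qquad t|w_t|\le C_0w,\qquad w+|w_t|\le C(1+|v_0|).
\end{equation}
We measure regularity with a frequency envelope in the sense of Tao \cite{Tao}. For $j\in\R$ let
\[
c_j=2^{-\delta|j|}+\sum_{k\ge0}2^{-\delta|j-k|}\,2^{k/p}\norm{P_kv_0}_p,\qquad
\norm f_c=\sup_{k\ge0}\frac{2^{k/p}\norm{P_kf}_p}{c_k}.
\]
Then $c_j\le C$, $c_j\le2^{\delta|j-j'|}c_{j'}$ and $\norm{v_0}_c\le1$.

\begin{lem}\label{lagreg}
On $[0,T]$ we have $\norm{w-1}_c\le Ct$ and $\norm{w_t}_c\le C$.
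\end{lem}

\begin{proof}
\emph{Step 1.} We show that the lemma follows from the bound
\begin{equation}\label{Gam}
\norm{\Gamma(t)}_{B^\sigma_{p,\infty}}\le C .
\end{equation}
Since $\delta\le\sigma-1/p$, this bound gives $\norm\Gamma_c\le C$. Splitting $f$ into high and low frequencies, we also get
\[
\norm{P_k(\Gamma f)}_p\le C\sum_{l\ge k-3}\norm{P_lf}_p+C2^{-k\sigma}\sum_{l<k-3}\norm{P_lf}_\infty\le C2^{-k/p}c_k\norm f_c .
\]
Thus $\norm{\Gamma f}_c\le C\norm f_c$. By \eqref{w}, $f=w-1$ solves
\[
f(t)=\kappa tv_0+\kappa\int_0^t(t-\tau)\Gamma(\tau)(1+f(\tau))\,d\tau .
\]
The Picard iterates converge uniformly and have $\norm\cdot_c$ norm at most $Ct$. Hence $\norm{w-1}_c\le Ct$. The bound on $w_t=\kappa v_0+\kappa\int_0^t\Gamma w\,d\tau$ follows.

\emph{Step 2.} Since $|X-\xi|\le C$, we have $|\Pi\circ X|+|Q|\le C\,G*(u^2+v^2)$ pointwise. By \eqref{low2} with $\phi=1$, and since $U_t=-Q$, the functions $Q,U,\Gamma$ are bounded in $L^p\cap L^\infty$. Let $n=|\gamma|+1$. By Lemma \ref{emb}, uniformly in $h$,
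\begin{equation}\label{UQ}
\big\|(|U|+|Q|+|\Gamma|)\,(1+|v_0|+|v_0(\cdot+h)|)^n\big\|_s\le C_s,\qquad p\le s<\infty .
\end{equation}
By \eqref{wb}, the functions $J=w^\gamma$ and $VJ=\gamma w^{\gamma-1}w_t$ are $O((1+|v_0|)^n)$. Hence
\begin{equation}\label{Gxi}
\Gamma_\xi=bU\,VJ-QJ
\end{equation}
is bounded in $L^p$. This proves \eqref{Gam}, and the lemma, when $p>1$.

\emph{Step 3.} Let $p=1$. As $B^2_{1,\infty}\subset B^{3/2}_{2,\infty}$, we may use the case $p=2$, after decreasing $T$. It shows that $w_t$ is bounded in each $L^s$, $2\le s<\infty$, and that
\[
\norm{\Delta_hw}_2+\norm{\Delta_hw_t}_2\le C|h|^{1/2}.
\]
Since $|V|\le C|w_t|$, the derivatives $U_\xi=VJ$ and $Q_\xi=-(\Gamma+(1-\kappa)V^2)J$ are bounded in $L^2$. Their $L^1$ norms equal $\norm v_1$ and $\norm{\Pi_{xx}}_1$, which are bounded too. So $\Delta_hU$ and $\Delta_hQ$ are $O(|h|)$ in $L^1\cap L^2$, while $J$ and $VJ$ are bounded in $L^2+L^\infty$. By the mean value theorem,
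\[
|\Delta_hJ|+|\Delta_h(VJ)|\le C(1+|v_0|+|v_0(\cdot+h)|)^n\,(|\Delta_hw|+|\Delta_hw_t|).
\]
We apply $\Delta_h$ to \eqref{Gxi} and use these bounds, \eqref{UQ} with $s=2$, and H\"older's inequality. The result is $\norm{\Delta_h\Gamma_\xi}_1\le C|h|^{1/2}$ for $|h|\le1$, which gives \eqref{Gam}.
\end{proof}

The key step is the return to Eulerian variables.

\begin{lem}\label{key}
For $t\in[0,T]$ and $k\ge1$ we have $2^{k/p}\norm{P_kv(t)}_p\le Cc_k$.
\end{lem}

\begin{proof}
Fix $t\in(0,T]$ and put $Z=\big((w-1)/t,\,w_t\big)$, so that $\norm Z_c\le C$. For $z\in\R^2$ let $W(z)=1+tz_1$. By \eqref{wb}, $Z$ takes its values in the closed convex set
\[
\Omega=\{z:\ W(z)\ge1/2,\ t|z_2|\le C_0W(z)\}.
\]

\emph{Step 1: splitting.} Choose a smooth $\chi$ supported in $[1/4,1]$ with $\sum_{m\ge0}\chi(2^{-m}y)=1$ for $y\ge1/2$. Define
\[
\Phi_m(z)=\chi(2^{-m}W(z))\frac{z_2}{W(z)},\qquad F_m=\Phi_m(Z)\circ X^{-1}.
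\]
Since $\kappa V=w_t/w$, we have $\kappa v(t)=\sum_{m\ge0}F_m$. On $\Omega\cap\operatorname{supp}\Phi_m$ we have $W\sim2^m$ and $t|z_2|\le C2^m$. Hence
\begin{equation}\label{damp}
|\nabla\Phi_m|+|\nabla^2\Phi_m|\le C2^{-m}\quad\text{on }\Omega .
\end{equation}

\emph{Step 2: mollification.} For $j\in\R$ let $Z^j=\rho_{2^{-j}}*Z$, which also takes its values in $\Omega$. Put
\[
w_j=W(Z^j),\qquad d_j=|Z-Z^j|,\qquad e_j=d_j+2^{-2j}\big(|Z^j_\xi|^2+|Z^j_{\xi\xi}|\big).
\]
Bernstein's inequality gives $\norm{P_lZ}_s\le C2^{-l/s}c_l$ for $s\ge p$. Since $\rho$ is even and $\delta\le1/(4q)$, for $p\le s\le q$ we obtain
\begin{align*}
\norm{d_j}_s+2^{-2j}\norm{Z^j_{\xi\xi}}_s&\le C\sum_{l\ge0}\min(1,2^{2(l-j)})2^{-l/s}c_l\le C2^{-j/s}c_j,\\
2^{-j}\norm{Z^j_\xi}_{2s}&\le C\sum_{l\ge0}\min(1,2^{l-j})2^{-l/(2s)}c_l\le C2^{-j/(2s)}c_j .
\end{align*}
As $c_j\le C$, it follows that $\norm{e_j}_s^s\le C2^{-j}c_j^p$. Taking $s=p$ and $s=q$ gives
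\begin{equation}\label{ej}
\int_\K e_j^p(1+d_j)^{q-p}d\xi\le C2^{-j}c_j^p .
\end{equation}

\emph{Step 3: the estimate of $P_kF_m$.} Let $\lambda=2^{m\gamma}$ and $j=k+m\gamma$, so that $2^{-k}=\lambda2^{-j}$. Define
\[
A=\Phi_m(Z^j)\circ X^{-1},\qquad H=\big(w_j^{-\gamma}\,\nabla\Phi_m(Z^j)\cdot Z^j_\xi\big)\circ X^{-1}.
\]
Since $J=w^\gamma$, the derivative $A_x$ is given by the formula for $H$ with $w^{-\gamma}$ in place of $w_j^{-\gamma}$. By Bernstein's inequality,
\[
\norm{P_kF_m}_p\le C\norm\Theta_p,\qquad\Theta=|F_m-A|+2^{-k}|A_x-H|+2^{-2k}|H_x| .
\]
The function $\Theta\circ X$ vanishes at $\xi$ unless the segment joining $w(\xi)$ and $w_j(\xi)$ meets $[2^{m-2},2^m]$. This segment lies in $[1/2,\infty)$ and has length at most $d_j$, so the ratio of any two of its points is at most $1+2d_j$. Hence, where $\Theta\circ X\neq0$, every point $y$ of the segment satisfies
\begin{equation}\label{cmp}
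y^{\gamma}\le C\lambda(1+d_j)^{|\gamma|},\qquad y^{-\gamma}\le C\lambda^{-1}(1+d_j)^{|\gamma|}.
\end{equation}
From \eqref{damp}, \eqref{cmp} and the mean value theorem we get
\begin{align*}
|F_m-A|\circ X&\le C2^{-m}d_j,\\
2^{-k}|A_x-H|\circ X&\le C2^{-m}(1+d_j)^{|\gamma|}\,2^{-j}|Z^j_\xi|\,d_j,\\
2^{-2k}|H_x|\circ X&\le C2^{-m}(1+d_j)^{|\gamma|}\,2^{-2j}\big(|Z^j_\xi|^2+|Z^j_{\xi\xi}|\big).
\end{align*}
Since $2^{-j}|Z^j_\xi|d_j\le e_j(1+d_j)$, this gives $\Theta\circ X\le C2^{-m}(1+d_j)^{|\gamma|+1}e_j$. We now change variables, with $dx=w^\gamma d\xi$. Using \eqref{cmp}, the inequality $p(|\gamma|+1)+|\gamma|\le q-p$, and \eqref{ej}, we find
\[
\norm\Theta_p^p\le C2^{-mp}\lambda2^{-j}c_j^p=C2^{-mp}2^{-k}c_{k+m\gamma}^p .
\]
As $\delta|\gamma|\le1/4$, we conclude that $2^{k/p}\norm{P_kF_m}_p\le C2^{-3m/4}c_k$. Summing over $m$ proves the lemma.
\end{proof}

\subsection{End of the proof}
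By Lemmas \ref{emb} and \ref{uniq}, solutions in $L^\infty(0,T;\B)$ are unique, and they exist only if $\kappa u_0'$ is bounded from below. For CH, (1) implies (2) by Lemma \ref{emb}, and (2) implies (3) by Lemma \ref{L3}. It remains to prove existence and continuity.

Let $\norm{u_0}_\B\le R$ and $\kappa u_0'\ge-R$. Put $u_0^n=\rho_{1/n}*(\zeta(\cdot/n)u_0)$, where $\zeta\in C_c^\infty(\R)$, $0\le\zeta\le1$ and $\zeta=1$ near $0$. On $\T$ we omit the cutoff. These data satisfy \eqref{data} with $CR$ in place of $R$, and they converge to $u_0$ in $W^{1,p}\cap W^{1,q}$. By dominated convergence, their envelopes converge at each $j$ to the envelope $c_j$ of $u_0$.

By Lemmas \ref{low} and \ref{key}, the solutions $u^n$ are bounded in $L^\infty(0,T;B^{1+1/p}_{p,\infty})$, and $u^n_t$ is bounded in $L^\infty(0,T;L^p)$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];W^{1,q}_\loc)$. The limit $u$ is a solution; the nonlocal term converges because of the uniform bounds and the decay of $G$. The limit inherits \eqref{low1}, \eqref{low2} and the estimate of Lemma \ref{key}. Since
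\[
\norm{(c_k)_{k\ge0}}_{\ell^r}\le C(1+\norm{u_0}_\B),
\]
we obtain $\norm{u(t)}_\B\le C$.

Now let $r<\infty$, and let $u_0^n\to u_0$ in $\B$ be any sequence with $\norm{u_0^n}_\B\le R$ and $\kappa(u_0^n)'\ge-R$. The envelopes converge in $\ell^r$. So by Lemma \ref{key} the corresponding solutions satisfy
\begin{equation}\label{tail}
\lim_{k\to\infty}\ \sup_n\sup_{t\le T}\Big\|\sum_{l>k}P_lu^n(t)\Big\|_\B=0,
\end{equation}
and the same holds for $u$. These solutions are Lipschitz in time with values in $L^p$, so they belong to $C([0,T];\B)$. By compactness and uniqueness, $u^n\to u$ locally uniformly. On $\R$, \eqref{low2} with
\begin{equation}\label{phiL}
\phi_L(x)=\min\big(1,e^{(|x|-L)/2}\big)
\end{equation}
shows that $\int_{|x|>L}|u^n|^pdx\to0$ as $L\to\infty$, uniformly in $n$ and $t$. Hence $u^n\to u$ in $C([0,T];L^p)$. By \eqref{tail} the convergence holds in $C([0,T];\B)$. \qed

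\section{Proof of Theorem \ref{thm2}}

We distinguish three cases. The first two apply to every $b\ne1$.

\medskip\noindent\emph{Case 1: $p<\infty$ and $r>1$, or $p=\infty$ and $1<r\le2$.}
By Lemmas \ref{emb} and \ref{uniq}, every solvable datum lies in one of the closed sets
\[
A_M=\{u_0\in\B:\ \kappa u_0'\ge-M\},\qquad M\in\mathbb N .
\]
Suppose that $A_M$ contains a ball centred at $f$. If $h\in\B$ is small, then $f\pm h(\cdot+y)\in A_M$ for all $y$. Thus
\[
|\kappa h'(x+y)|\le M+\kappa f'(x)\quad\text{for almost every }(x,y).
\]
Fixing a suitable $x$, we find $h'\in L^\infty$. But for $r>1$ the space $\B$ contains non-Lipschitz functions \cite{ST}; an example is given in \cite[Section 3]{GLMY}. So $A_M$ is nowhere dense.

The same proof works for $F^{1+1/p}_{p,q}$ with $1<p<\infty$ and any $q\in[1,\infty]$. Indeed, this space embeds in $B^{1+1/p}_{p,\infty}$ and contains non-Lipschitz functions \cite{ST}.

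\medskip\noindent\emph{Case 2: $p=\infty$ and $r>2$.}
Every solvable datum lies in one of the closed sets $\{\norm{u_0'}_{L^2(0,2\pi)}\le M\}$. Their union is a linear subspace which does not contain the function $\sum_{k\ge1}k^{-1/2}2^{-k}\sin(2^kx)\in\B$. So each of them has empty interior.

\medskip\noindent\emph{Case 3: $p=\infty$, $r=1$ and $b=2$.}
As in \cite{GYY}, the obstruction is the low-frequency part of the square of an oscillating slope. For $M\in\mathbb N$, let $S_M$ be the set of $u_0\in\B=B^1_{\infty,1}$ having a solution on $[0,1/M]$ with $\sup_t\norm{u(t)}_{B^1_{\infty,2}}\le M$. It suffices to show that $S_M$ is nowhere dense.

Fix $f\in\B\subset C^1$ and $\e\in(0,1)$. For $\ell\in(0,1)$ and $N\in\mathbb N$ let
\[
\theta(x)=\frac\ell{2\pi N}\Big(1-\cos\frac{2\pi Nx}\ell\Big)1_{[0,\ell]}(x),
\]
extended periodically if $\K=\T$. Then $\norm\theta_\B\le C\norm\theta_\infty^{1/2}\norm\theta_{W^{2,\infty}}^{1/2}\le C$. We claim that the ball
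\begin{equation}\label{ball}
\norm{u_0-f-\e\theta}_\B<\ell
\end{equation}
does not meet $S_M$ if $\ell$ is small and $N$ is large. Since $f$ and $\e$ are arbitrary, the claim finishes the proof.

Suppose that $u_0\in S_M$ satisfies \eqref{ball}. The constants below depend only on $M$ and $f$. The solution is tame, and $\norm{v_0}_\infty+|f'(0)|\le C_1$. By \eqref{w}, for a short time we have $J^{1/2}=w=\alpha+\beta v_0$. Here $\alpha$ and $\beta$ solve $y_{tt}=\Gamma y/2$ with initial values $(y,y_t)=(1,0)$ and $(0,1/2)$ respectively. As $|\Gamma|\le C$, we can fix $t>0$, depending only on $M$ and $f$, such that
\[
\tfrac12\le\alpha+\beta y\le2\quad\text{on $[0,t]$ for all }|y|\le C_1,\qquad \beta(t,\cdot)\ge t/4 .
\]
By \eqref{Gxi}, $|\Gamma_\xi|\le C$. So $\alpha,\beta,\alpha_t,\beta_t$ are Lipschitz in $\xi$ with constant $C$.

Let $a_0,a_1$ be the values of $\alpha+f'(0)\beta$ and of its time derivative at $(t,0)$. Let $\beta_0,\beta_1$ be those of $\beta$ and $\beta_t$. The Wronskian is constant, so $a_0\beta_1-a_1\beta_0=1/2$. At time $t$, for $|\xi|\le\ell$,
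\[
w=a_0+\e\beta_0\theta'+O(\nu),\qquad w_t=a_1+\e\beta_1\theta'+O(\nu),
\]
where $\nu=\ell+N^{-1/2}+\sup_{|x|\le\ell}|f'(x)-f'(0)|$.

The mean of $v(t)$ over the image $X(t,I)$ of an interval $I$ is $\int_I2ww_t\big/\int_Iw^2$. Let $\ell N^{-1/2}\le s\le\ell$. The means of $\theta'$ and $(\theta')^2$ over $[0,s]$ are $O(\nu)$ and $\frac12+O(\nu)$. So for $I=[-s,0]$ and $I=[0,s]$ the mean of $v(t)$ is, respectively,
\[
\frac{2a_1}{a_0}+O(\nu)\qquad\text{and}\qquad\frac{2a_0a_1+\e^2\beta_0\beta_1}{a_0^2+\e^2\beta_0^2/2}+O(\nu).
\]
The two main terms differ by
\[
\frac{\e^2\beta_0}{a_0(2a_0^2+\e^2\beta_0^2)}\ge\frac{\e^2}C .
\]
Take $\ell$ small and $N$ large, so that the errors are less than half of this quantity. Put $x_0=X(t,0)$. Since $1/4\le J\le4$, we obtain
\[
|u(t,x_0+h)+u(t,x_0-h)-2u(t,x_0)|\ge\frac{\e^2h}C\qquad\text{for }4\ell N^{-1/2}\le h\le\frac\ell4 .
\]
Consequently
\[
CM^2\ge\int_0^1\Big(\frac{\norm{\Delta_h^2u(t)}_\infty}h\Big)^2\frac{dh}h\ge\frac{\e^4}C\log\frac{\sqrt N}{16}.
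\]
This is false for large $N$, and the claim follows. \qed

\section{Proof of Theorem \ref{thm3}}

Part (i) was proved in Sections 3 and 4. Let $b=1$, so that $v_t+uv_x=g$. There is no damping now. We use instead a cancellation which reflects the quasisymmetric invariance of $\dot H^{1/2}$, see \cite{NS}. In this proof $\xi$ denotes frequency, and on $\T$ the integrals in $\xi$ are sums.

Let $\omega$ be concave and nondecreasing on $[0,\infty)$, with $1\le\omega(s)\le1+s$. Put
\[
\mu(\xi)=\omega(\log(e+|\xi|)),\qquad E_\omega(t)=\int|\xi|\,\mu(\xi)\,|\hat v(t,\xi)|^2d\xi .
\]

\begin{lem}\label{b1}
Smooth solutions with $b=1$ satisfy
\[
E_\omega'\le C\norm u_{H^{3/2}}E_\omega+C\norm u_{H^1}^2E_\omega^{1/2}.
\]
\end{lem}

\begin{proof}
The contribution of $g$ is bounded by the last term, since $\norm g_{H^1}\le C\norm u_{H^1}^2$. After symmetrization in $\xi_2,\xi_3$, the contribution of $uv_x$ is at most
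\[
C\int_{\xi_1+\xi_2+\xi_3=0}S\,|\hat v(\xi_1)\hat v(\xi_2)\hat v(\xi_3)|,\qquad
S=\frac{\big|\xi_2|\xi_3|\mu(\xi_3)+\xi_3|\xi_2|\mu(\xi_2)\big|}{|\xi_1|}.
\]
The numerator vanishes when $\xi_1=0$, and we set $S=0$ there. Let $\xi_-$ and $\xi_+$ be the smallest and the largest of the $|\xi_i|$.

If $|\xi_1|\ge\frac12\max(|\xi_2|,|\xi_3|)$, then $S\le C\xi_-\mu(\xi_+)$. Otherwise $\xi_2$ and $\xi_3$ have opposite signs and comparable size, and $S=|\xi_2\xi_3|\,|\mu(\xi_2)-\mu(\xi_3)|/|\xi_1|$. Since $\omega'(s)\le\omega(s)/s$, in both cases
\[
S\le C\xi_+\mu(\xi_+)\Big(\frac{\xi_-}{\xi_+}+\frac1{\log(e+\xi_+)}\Big).
\]
On the region $N\le\xi_+<2N$, with $N\in2^\Z$, the two largest frequencies are comparable to $N$. By Cauchy-Schwarz, this region contributes at most
\[
CN\mu(N)\norm{\hat v}_{L^2(|\xi|\sim N)}^2\int_{|\xi|\le2N}\Big(\frac{|\xi|}N+\frac1{\log(e+N)}\Big)|\hat v(\xi)|\,d\xi .
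\]
The last integral is at most $C\norm v_{H^{1/2}}$, again by Cauchy-Schwarz. We sum in $N$, using $\mu(2\xi)\le2\mu(\xi)$.
\end{proof}

Let $u_0^n\in C_c^\infty(\K)$ converge to $u_0$ in $H^{3/2}$, with all norms less than $R$. We apply Lemma \ref{b1} with $\omega=1$, together with $\norm{u_t}_2\le C\norm u_{H^1}^2$. This bounds $u^n$ in $H^{3/2}$ up to a time $T=T(R)$. The smooth solutions exist up to this time, because $\norm{v^n(t)}_\infty\le\norm{v^n_0}_\infty+Ct$.

Since the data converge, we can choose $\omega$ tending to infinity so slowly that $E_\omega(0)$ is bounded uniformly in $n$. Lemma \ref{b1} then gives \eqref{tail} with $\B=H^{3/2}$.

On $\R$ we also need decay in space. Put $\E=u^2+v^2$, omitting the index $n$. As in Lemma \ref{low},
\[
\E_t+(u\E)_x\le C(\E+G*\E)+|v|^3 .
\]
Lemma \ref{emb} and Chebyshev's inequality give $\int_{|v|>s}|v|^3dx\le Ce^{-s/C_2}$ for $s\ge1$, with $C_2=C_2(R)$. Hence, with $\phi_L$ as in \eqref{phiL},
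\[
\int\phi_L\E(t)\,dx\le Ce^{st}\Big(\int\phi_L\E(0)\,dx+e^{-s/C_2}\Big).
\]
We decrease $T$ so that $T<1/C_2$, and let first $L\to\infty$ and then $s\to\infty$. This shows that the left side tends to $0$ as $L\to\infty$, uniformly in $n$ and $t$.

By the Arzel\`a-Ascoli theorem, $(u^n)$ is therefore relatively compact in $C([0,T];H^{3/2})$. Every limit point is a solution with datum $u_0$, and there is at most one by Lemma \ref{uniq}. So $u^n$ converges to this solution, for every choice of the approximating sequence. Continuous dependence follows by a diagonal argument. \qed

\begin{rem}\label{remN}
Consider the Novikov equation on $\K=\R$ or $\T$, in the form
\[
u_t+u^2u_x+\partial_xG*\Big(u^3+\frac32uu_x^2\Big)+\frac12G*u_x^3=0 .
\]
Let $\B=B^{1+1/p}_{p,r}(\K)$ with $p<\infty$ and $r>1$. We show that the data having a local solution in $L^\infty(0,T;\B)$ form a meagre set.

Let $S_M$ be the set of data having a solution on $[0,1/M]$ with $\sup_t\norm{u(t)}_\B\le M$. For such a solution the field $a=u^2$ is tame. Along its flow, Lemma \ref{flow} gives, for a time depending only on $M$,
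\[
|U_t|\le C_M,\qquad\Big|V_t+\frac12UV^2\Big|\le C_M .
\]
Suppose that $\pm u_0\ge d>0$ on an interval $I$. Then $\pm U\ge d/2$ on $I$ for $t\le d/(2C_M)$, and $y=\pm dV/4$ satisfies $y'\le-y^2+dC_M$. By Lemma \ref{ric},
\begin{equation}\label{nov}
\pm u_0'\ge-C(M,d)\quad\text{almost everywhere on }I .
\end{equation}
Every ball of $\B$ contains a smaller ball on which $\pm u_0\ge d$ on $I$, for one fixed choice of the sign, of $d$ and of $I$. Within this ball, $S_M$ is contained in the closed set defined by \eqref{nov}. That set has empty interior, by the argument of Case 1 in Section 4 with $x$ restricted to $I$. Hence $S_M$ is nowhere dense.
\end{rem}

\end{document}
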